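# The exact multiplexing-gain region of Wyner's symmetric network with mixed-delay traffic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nikbakht, Wigger and Shamai studied interference networks in which "slow" messages may use $D$ rounds of rate-limited conferencing and "fast" messages may use none. For Wyner's symmetric network they determined the multiplexing-gain region when the conferencing prelogs are large, one of them of order $D$. We determine the region for all prelogs and all numbers of transmitter and receiver rounds, for almost every channel. Both the inner and the outer bound are improved. In particular, with $L$ antennas per terminal, prelogs $L/2$ give the largest possible region for every $D\ge2$. Our scheme works on any interference graph, and it also gives the exact region of the hexagonal network at these prelogs.

## 1. Model

We use the model of [1]. A graph has $K$ nodes, each a transmitter–receiver pair with $L$ antennas per terminal. The channel is
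$$Y_k=\mathsf H_{kk}X_k+\sum_{j\sim k}\mathsf H_{jk}X_j+Z_k .$$
The matrices are fixed, real and invertible, the noise is i.i.d. standard Gaussian, and each input has power at most $P$.

*Wyner's symmetric network* is the path $1,\dots,K$. The *hexagonal network* is taken on $\{1,\dots,\kappa\}^2$, with two nodes adjacent if they differ by $\pm(1,0)$, $\pm(0,1)$ or $\pm(1,1)$.

Each transmitter has a fast and a slow message for its receiver. A code with *split* $(D_T,D_R)$ works as follows.

1. Neighbouring transmitters confer for $D_T$ rounds, using only the slow messages.
2. They transmit for $n$ channel uses. Each receiver decodes its fast message from its own output.
3. Neighbouring receivers confer for $D_R$ rounds and then decode the slow messages.

The entropies of the messages on a directed transmitter link sum to at most $\mu_T\frac n2\log P$. For a receiver link the bound is $\mu_R\frac n2\log P$.

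The multiplexing gains $F$ and $S$ are the average fast and slow rates per user, divided by $\frac12\log P$, in the limit $P\to\infty$ and then $K\to\infty$. Both are taken along the same sequence. We write
$$\Sigma=F+S,\qquad \delta=L-\Sigma .$$

Let $\mathcal S(\mu_T,\mu_R;D_T,D_R)$ be the closure of the set of achievable pairs $(F,S)$. Theorem 1 of [1] time-shares codes with different splits. Accordingly, $\mathcal S^\star(\mu_T,\mu_R,D)$ denotes the set of convex combinations of points from regions with $D_T+D_R\le D$, whose prelogs average to at most $(\mu_T,\mu_R)$. We determine both regions.

## 2. Known and new results

### Known results

Let $D\ge2$ be even and put
$$\mu^*=\frac{LD}{2(D+2)},\qquad \mathcal T_D=\Big\{(F,S)\ge0:\ F\le \tfrac L2,\ \Sigma\le L\tfrac{D+1}{D+2}\Big\}.$$
For Wyner's network, Nikbakht, Wigger and Shamai [1, Theorem 1, Proposition 1, Corollaries 1–2] showed the following.

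- $\mathcal S^\star\subseteq\mathcal T_D$.
- Equality holds if $\mu_T\ge LD/8$ and $\mu_R\ge\mu^*$. It also holds if $\mu_T\ge\mu^*$ and $\mu_R$ reaches a threshold that is at least $LD/8$.
- For other prelogs there are time-sharing inner bounds. These are shown to be tight for small $F$ when one prelog is at least $LD/4$.

For the hexagonal network, their inner bounds lose sum gain when fast traffic is added. The journal version of [1] adds outer bounds for the hexagonal models. Our numerical comparisons refer to the December 2020 version.

The later paper [2] treats random user activity with unlimited link capacities. The soft-handoff network, where interference is one-sided, is treated in [3, 4]. The trade-off between multiplexing gain and backhaul load for one traffic class, cooperation on one side and unlimited rounds is studied in [6, 7] and in work on a Wyner model cited in [7]. We claim nothing new for that limiting case. I know of no earlier determination of the regions above for general prelogs.

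### The channel hypothesis

Our converse holds for all invertible matrices. Our general scheme needs the following condition for each $K$.

**(G)** There are a subfield $\mathbb F\subset\mathbb R$ and a real $\theta$ such that $1,\theta,\dots,\theta^{D+1}$ are linearly independent over $\mathbb F$, and all matrices $\theta^{-1}\mathsf H_{kk}^{-1}\mathsf H_{jk}$ with $j\sim k$ have entries in $\mathbb F$.

Condition (G) holds whenever the channel entries are algebraically independent, hence for almost every channel. Indeed, let $\theta$ be one cross-link entry, and let $\mathbb F$ be generated by the direct-link entries and the ratios of the cross-link entries to $\theta$.

It also covers homogeneous networks. If arbitrary fixed cross matrices are multiplied by a common gain $\alpha$, then (G) holds for all but countably many $\alpha$. For $Y_k=X_k+\alpha(X_{k-1}+X_{k+1})+Z_k$ it holds unless $\alpha$ is algebraic of degree at most $D+1$.

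### New results

**Theorem 1.** Let $D\ge2$ and $d=\lfloor D/2\rfloor$, and assume (G). For Wyner's symmetric network and all $\mu_T,\mu_R\ge0$, the region $\mathcal S^\star(\mu_T,\mu_R,D)$ is the set of $(F,S)\ge0$ satisfying
$$
\begin{aligned}
2F&\le L, &&\text{(1a)}\\
(D+2)\Sigma&\le (D+1)L, &&\text{(1b)}\\
2\Sigma&\le L+\mu_T+\mu_R, &&\text{(1c)}\\
F+\Sigma&\le L+\min(\mu_T,\mu_R), &&\text{(1d)}\\
F+(d+3)\Sigma&\le (d+2)L+\mu_T+\mu_R. &&\text{(1e)}
\end{aligned}
$$
Under (G), this set is achievable on every graph.

For even $D$, (1e) follows from (1a)–(1c).

For a fixed split, set $\mu_T=0$ if $D_T=0$, and $\mu_R=0$ if $D_R=0$. Let $\mathcal R(\mu_T,\mu_R)$ be the set of $(F,S)\ge0$ with
$$
\begin{aligned}
2F&\le L, &&\text{(2a)}\\
F&\le\delta+\min(\mu_T,\mu_R), &&\text{(2b)}\\
L&\le 2\delta+\min(\mu_T,D_T\delta)+\min(\mu_R,D_R\delta). &&\text{(2c)}
\end{aligned}
$$

**Theorem 2.** Fix $D_T,D_R\ge0$, and write $D=D_T+D_R$ and $\mathcal S=\mathcal S(\mu_T,\mu_R;D_T,D_R)$.

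- (i) On every graph, (G) implies $\mathcal S\supseteq\mathcal R(\mu_T,\mu_R)$.
- (ii) On Wyner's network, $\mathcal S\subseteq\mathcal R(\mu_T,\mu_R)$. Thus equality holds under (G).
- (iii) On the hexagonal network, $\mathcal S\subseteq\mathcal R(2\mu_T,2\mu_R)$.

**Corollary 3.** Assume (G) and $D\ge2$. On both networks, $\mathcal S^\star=\mathcal T_D$ if $\min(\mu_T,\mu_R)\ge L/2$. For even $D$ it suffices that $\min(\mu_T,\mu_R)\ge\mu^*$, and on Wyner's network this is also necessary.

Here are some comparisons for $L=3$.

| Setting | From [1] | Exact answer |
|---|---|---|
| Wyner, $D=10$: prelogs $(\mu_T,\mu_R)$ giving $\mathcal T_D$ | $(3.75,\,1.25)$ | $(1.25,\,1.25)$ |
| Wyner, $D=6$, $(\mu_T,\mu_R)=(1,0.5)$: largest $\Sigma$ | $2$ | $2.25$ |
| Wyner, $D=6$, $(\mu_T,\mu_R)=(0.5,4.5)$: largest $F$ at maximal $\Sigma$ | $2/3$ | $7/8$ |
| Hexagonal, $D=8$, large prelogs: upper corners $(F,S)$ | $(0,2.44)$, $(0.8125,1.5)$ | $(0,2.7)$, $(1.5,1.2)$ |

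So the sum-gain penalty seen in [1] for the hexagonal network is not fundamental.

Our general scheme uses asymptotic interference alignment, which [1] avoids for practical reasons. Section 7 shows that on Wyner's network the optimal threshold $\mu^*$ is attained without alignment.

## 3. The converse

We use the multiple-access genie argument of [4, 5]. Let $\mathsf H$ be the whole channel matrix.

**Lemma 4.** Let $O,I,J$ be sets of nodes such that $x\mapsto((\mathsf Hx)_O,x_I,x_J)$ is injective. Partition the $2K$ messages into families $M_0$ and $M_1$, and let $W$ be a family of conferencing messages. Suppose some function of $(Y_O,M_0,W)$ equals $X_I$ whenever the code makes no error. Then for $P\ge1$ the total rate $R_1$ of $M_1$ satisfies
$$(1-p_e)\,nR_1\le L(|O|+|J|)\tfrac n2\log P+H(W)+nc_0+1 .$$
Here $p_e$ is the error probability, and $c_0$ does not depend on $n$, $P$ or the code.

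*Proof.* Let $\Theta=(Y_O,X_J+\tilde Z_J)$, where $\tilde Z_J$ is fresh standard Gaussian noise, and let $Z_\Theta=(Z_O,\tilde Z_J)$. By injectivity there are fixed matrices $\Phi,\Psi$ with
$$(\mathsf HX)_{O^c}=\Phi(\Theta-Z_\Theta)+\Psi X_I .$$
Put $\Gamma=Z_{O^c}-\Phi Z_\Theta$. Then $Y_{O^c}=\Phi\Theta+\Psi X_I+\Gamma$.

Whenever the code makes no error, we can therefore recover all outputs from $(\Theta,W,M_0,\Gamma)$, and then all messages. Since $\Gamma$ is independent of the messages, Fano's inequality gives
$$(1-p_e)nR_1-1\le I(M_1;\Theta,W\mid M_0,\Gamma)\le H(W)+h(\Theta)-h(Z_\Theta\mid\Gamma).$$
The power constraint gives $h(\Theta)\le L(|O|+|J|)\frac n2\log P+O(n)$. At each time $(Z_\Theta,\Gamma)$ is a fixed nondegenerate Gaussian vector, so $h(Z_\Theta\mid\Gamma)$ is $n$ times a finite constant. ∎

### Proof of Theorem 2(ii)

Fix $p\ge2$. Label the nodes along the path cyclically with positions $1,\dots,2p$. There are $2p$ such labellings. For each, let

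- $O$ be the nodes in positions $2,\dots,2p-1$;
- $I$ be the nodes in positions $p$ and $p+1$;
- $J$ be the first $2p$ and the last $2p$ nodes of the path.

The cross matrices are invertible, so $(\mathsf Hx)_k$, $x_k$ and one of $x_{k\pm1}$ determine the other. Working outward from positions $p,p+1$ recovers every input in a complete run of positions $1,\dots,2p$. All remaining nodes lie in $J$. This proves the injectivity required in Lemma 4.

We sum the lemma over the $2p$ labellings and let $n$, $P$ and $K$ tend to infinity, in that order. The set $J$ contributes nothing in the limit. Each node lies in $O$ for $2p-2$ labellings. Each of the $2(K-1)$ directed links enters $O$ from outside for exactly one labelling, and the same holds for $I$.

**The sum bounds.** Choose
$$(a,\tau)\in\{(D_T,0),(0,\mu_T)\},\qquad (b,\rho)\in\{(D_R,0),(0,\mu_R)\}.$$
Take $p=a+b+2$ and let $M_0$ be empty.

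First we recover the messages of all nodes within distance $a$ of $I$. With the first choice of $(b,\rho)$, their decisions depend only on outputs within distance $a+D_R$ of $I$, and these belong to $Y_O$. With the second choice, put all receiver conferencing messages entering $O$ into $W$, and simulate the receivers in $O$.

Next we recover $X_I$. With the first choice of $(a,\tau)$, it depends only on the messages just recovered. With the second choice, add all transmitter conferencing messages entering $I$ to $W$, and simulate the transmitters in $I$.

Lemma 4 gives $2p\Sigma\le(2p-2)L+2\tau+2\rho$, that is,
$$L\le(a+b+2)\delta+\tau+\rho .$$
The four choices together are (2c).

**The bounds on fast traffic.** Take $p=2$, so that $O=I$. The fast messages of $O$ are decoded from $Y_O$. We use three choices of side information.

| $M_0$ | $W$ | Resulting bound |
|---|---|---|
| all slow messages | empty | $4F\le2L$ |
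| slow messages of $O$ | transmitter messages entering $O$ | $4F+2S\le2L+2\mu_T$ |
| slow messages outside $O$ | receiver messages entering $O$ | $4F+2S\le2L+2\mu_R$ |

In the first two rows we can simulate the transmitters in $O$, because their conference does not involve fast messages. In the third row we first simulate the receivers in $O$, after which all slow messages are known. So $X_I$ is recovered in each case. This proves (2a) and (2b). ∎

### Proof of Theorem 2(iii)

Merge each row of the hexagonal network into a single node. Any code becomes a code with the same split for a path of $\kappa$ nodes, with $\kappa L$ antennas and power $\kappa P$. Its prelogs are at most $(2\kappa-1)\mu_T$ and $(2\kappa-1)\mu_R$.

The new cross matrices are block bidiagonal with invertible diagonal blocks, so they are invertible. The preceding proof did not use invertibility of the direct matrices, so it applies. After division by $K=\kappa^2$, the set $J$ contributes $O(1/\kappa)$. We obtain (2) with both prelogs doubled. ∎

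## 4. Schemes for a layered channel

Assume (G), on any graph. A *signal* is an element $v\in(\mathbb F^L)^K$, with node $k$ holding $v_k$. Define
$$(Cv)_k=\sum_{j\sim k}\theta^{-1}\mathsf H_{kk}^{-1}\mathsf H_{jk}v_j .$$
To *exchange* $v$ means that every node sends its block to all its neighbours. Afterwards node $k$ knows $(Cv)_k$.

Suppose the input is $\sum_{i=0}^m\theta^ix_i$ for signals $x_i$. After receiver $k$ multiplies by $\mathsf H_{kk}^{-1}$, the noiseless output is $\sum_{i=0}^{m+1}\theta^iy_i$, where
$$y_0=x_0,\qquad y_i=x_i+Cx_{i-1}\quad(1\le i\le m),\qquad y_{m+1}=Cx_m. \tag{3}$$
Section 5 shows that each receiver can separate these layers. Here we treat (3) as a noiseless channel and ignore $y_{m+1}$.

We use two copies of (3), marking the second with primes. Writing $w$ for $C$, they read $\mathbf y=(\mathsf I+w\mathsf N)\mathbf x$. The columns $\mathbf x,\mathbf y$ have $2(m+1)$ entries, and $\mathsf N$ consists of two shift blocks. All identities in this section hold with $w$ an indeterminate.

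A *circuit* with input column $\mathbf z$ is given by rational matrices $\mathsf Q_1,\dots,\mathsf Q_4$:
$$\mathbf e=\mathsf Q_1\mathbf z+w\mathsf Q_2\mathbf e,\qquad \text{output}=\mathsf Q_3\mathbf z+w\mathsf Q_4\mathbf e .$$
The entries of $\mathbf e$ are the exchanged signals. The circuit *uses $a$ rounds* if these entries have labels in $\{1,\dots,a\}$ such that $(\mathsf Q_2)_{ij}\neq0$ only when $j$ has a smaller label than $i$. Its transfer matrix is
$$\mathsf Q_3+w\mathsf Q_4(\mathsf I-w\mathsf Q_2)^{-1}\mathsf Q_1 .$$

A *scheme* is a transmitter circuit and a receiver circuit whose square transfer matrices $V,U$ satisfy
$$U(\mathsf I+w\mathsf N)V=\mathsf I .$$
It delivers $2(m+1)$ streams to every user. A stream may be declared *fast* if its column of the transmitter's $\mathsf Q_1$ and its row of the receiver's $\mathsf Q_4$ both vanish. Such a stream does not enter the transmitter conference and is decoded without the receiver conference.

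**Proposition 5.** Let $a,b\ge0$ be integers and $m=a+b$. Suppose that either $g=\min(a,b)$, or $g=m/2$ and $a,b\ge1$. Then there is a scheme with

- $2(g+1)$ fast streams;
- $a$ transmitter rounds and $2\max(a,g)$ transmitter exchanges;
- $b$ receiver rounds and $2\max(b,g)$ receiver exchanges.

*Proof.* **Step 1: reduction to $a\le b$.** The transpose of a transfer matrix is realised by the circuit $(\mathsf Q_4^\top,\mathsf Q_2^\top,\mathsf Q_3^\top,\mathsf Q_1^\top)$, with the order of the labels reversed. Let $\mathsf J$ reverse the layers of each copy, so that $\mathsf J\mathsf N\mathsf J=\mathsf N^\top$. Then
$$(V^\top\mathsf J)(\mathsf I+w\mathsf N)(\mathsf JU^\top)=\mathsf I .$$
This is a scheme with the same fast streams, in which the two sides have swapped their numbers of rounds and exchanges. So we may assume $a\le b$.

**Step 2: the receiver conference.** The receivers know $x_0=y_0$. In round $i=1,\dots,b$ they exchange $x_{i-1}$ and compute $x_i=y_i-wx_{i-1}$. They do the same in the second copy. After these $2b$ exchanges they know
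$$x_i,\ x_i'\quad(i\le b)\qquad\text{and}\qquad wx_i,\ wx'_i\quad(i<b). \tag{4}$$
If $a=0$, send one stream in each layer and declare $x_0,x_0'$ fast. This settles that case. From now on $a\ge1$ and $c=b-a$.

**Step 3: a basis of linear forms.** Regard $x_i,x_i'$ as coordinate forms, and let $\sigma$ raise every index by one. If a form $\xi$ involves only indices below $m$, then (3) gives
$$(\sigma\xi)(\mathbf y)=(\sigma\xi)(\mathbf x)+w\,\xi(\mathbf x). \tag{5}$$

Put $p_0=x_b$ and $p_j=x_{b+j}+x_{b-j}$ for $1\le j<a$, and define $p_j'$ likewise. For $1\le i\le a$,
$$\operatorname{span}\{p_j,\sigma p_j:j<i\}=\operatorname{span}\{x_{b-i+1},\dots,x_{b+i}\}. \tag{6}$$
This is clear for $i=1$. In the step from $i$ to $i+1$, the form $p_i$ adds $x_{b-i}$, and $\sigma p_i$ adds $x_{b+i+1}$.

Let $v_j=p_j$ and $v'_j=p'_j$, with one exception: if $c$ is odd, let $v_{a-1}=p_{a-1}+x'_c$. Since $c<b$, in every case
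$$v_j=x_{b+j}+\phi_j,\qquad v_j'=x'_{b+j}+\phi'_j,$$
where $\phi_j,\phi_j'$ involve only indices below $b$. Put
$$\mathcal Z=\{x_i:i\text{ odd},\ i\le c\}\cup\{x_i':i\text{ odd},\ i<c\},\qquad \Xi=\{v_j,v_j':j<a\}\cup\mathcal Z .$$
Then $|\mathcal Z|=c$ and $|\Xi|=2a+c=m$.

We claim that the $2m+2$ forms $x_0,x_0'$ and $\xi,\sigma\xi$ for $\xi\in\Xi$ are a basis. It suffices to show that they span.

- *Even $c$.* The forms $x_0,x_0',\mathcal Z,\sigma\mathcal Z$ give layers $0,\dots,c$ of both copies. Equation (6) with $i=a$ gives layers $c+1,\dots,m$.
- *Odd $c$.* The forms $x_0,x_0',\mathcal Z,\sigma\mathcal Z$ give $x_0,\dots,x_{c+1}$ and $x_0',\dots,x'_{c-1}$. The primed version of (6) gives $x'_{c+1},\dots,x'_m$. Equation (6) with $i=a-1$ gives $x_{c+2},\dots,x_{m-1}$, a list that is empty if $a=1$. Finally $v_{a-1}$ gives $x_c'$, and $\sigma v_{a-1}$ gives $x_m$.

The transmitters may therefore prescribe the values of these forms freely and solve for $\mathbf x$ locally.

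**Step 4: encoding.** Take slow streams $q_0,\dots,q_{a-1}$ and fast streams $u,u_0,\dots,u_{a-1}$. Compute
$$e_0=q_0,\qquad e_j=q_j-we_{j-1}\quad(1\le j<a),$$
exchanging $e_j$ in round $j+1$. Prescribe
$$x_0=u,\qquad v_j(\mathbf x)=e_j,\qquad(\sigma v_j)(\mathbf x)=u_j-we_j .$$
Do the same for the primed forms, with new streams.

For each $z\in\mathcal Z$, let $z(\mathbf x)$ be a new slow stream $q_z$. The value of $\sigma z$ depends on the case.

- If $g=a$, let $(\sigma z)(\mathbf x)$ be another slow stream.
- If $g=m/2$, exchange $q_z$ in round 1 and prescribe $(\sigma z)(\mathbf x)=u_z-wq_z$, with a new fast stream $u_z$.

In both cases there are $2g$ exchanges, all involving only slow streams, and there are $2g+2$ fast streams.

**Step 5: decoding.** By (5), the fast streams are read without any conference:
$$u=y_0,\qquad u_j=(\sigma v_j)(\mathbf y),\qquad u_z=(\sigma z)(\mathbf y).$$
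The forms $z$, $\sigma z$ and $v_0$ involve only indices up to $b$, so their values are known by (4). For $1\le j<a$,
$$q_j=e_j+we_{j-1}=y_{b+j}+\phi_j(\mathbf x)+w\,\phi_{j-1}(\mathbf x),$$
which is also known by (4). The primed streams are decoded in the same way. ∎

## 5. From layers to the Gaussian channel

The alphabets below use the monomial construction of interference alignment [8, 9]. Passing aligned layers over a backhaul is an idea of [6]. Explicit algebraic conditions for alignment appear in [10]. The argument here is self-contained.

**Lemma 6.** For $c_1,\dots,c_M\in\mathbb F$ and $\epsilon>0$, there is a finite set $A\subset\mathbb F$ with $0\in A=-A$ and $|A|\ge2$ such that
$$|c_1A+\dots+c_MA|\le|A|^{1+\epsilon}.$$

*Proof.* Let $\Lambda_j$ be the additive group generated by the monomials of degree at most $j$ in the $c_i$. It is free abelian of some rank $r_j$, and $1\le r_j\le(j+1)^M$. Hence $r_{j+1}\le(1+\epsilon/2)r_j$ for some $j$.

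Fix bases of $\Lambda_j$ and $\Lambda_{j+1}$. Let $A$ consist of the elements of $\Lambda_j$ with coordinates in $\{-Q,\dots,Q\}$, so that $|A|=(2Q+1)^{r_j}$. Multiplication by $c_i$ maps $\Lambda_j$ into $\Lambda_{j+1}$ by a fixed integer matrix. The sumset therefore has $O(Q^{r_{j+1}})$ elements. Take $Q$ large. ∎

**Proposition 7.** Assume (G). Let $(a,b,g)$ be as in Proposition 5, with $a+b\le D$. On every graph, the split $(a,b)$ achieves
$$(F,\Sigma,\mu_T,\mu_R)=\frac{L}{a+b+2}\big(g+1,\ a+b+1,\ \max(a,g),\ \max(b,g)\big). \tag{7}$$

*Proof.* Fix the finite network and $\epsilon\in(0,1)$, and let $m=a+b$.

**Alphabets.** Consider every scalar entry of every exchanged signal, and of $y_0,\dots,y_{m+1}$ in both copies. Each is an $\mathbb F$-linear form in the scalar entries of the streams. Apply Lemma 6 to the list of all coefficients of all these forms, each listed twice, and call the resulting sumset $B$.

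Let the stream entries range over $A$. Then $B$ contains every value of each form, and every difference of two values of that form. Put
$$E=B+\theta B+\dots+\theta^{m+1}B,\qquad \nu=\Big\lfloor\frac{\frac12\log P}{(m+2)(1+2\epsilon)\log|A|}\Big\rfloor .$$
Then
$$|E|^\nu\le P^{(1+\epsilon)/(2+4\epsilon)}. \tag{8}$$

**Modulation.** Let $\Delta$ be the least absolute value of a nonzero element of $E$. It does not depend on $P$. Put $\eta=\Delta|E|^{-\nu}/4$.

For $\omega$ uniform on $[0,1]^\nu$ and nonzero $\zeta\in E^\nu$, we have $\Pr(|\langle\omega,\zeta\rangle|<\eta)\le2\eta/\Delta$. By the union bound we can fix $\omega$ such that
$$|\langle\omega,\zeta\rangle|\ge\eta\qquad\text{for all nonzero }\zeta\in E^\nu. \tag{9}$$

Run $\nu$ instances of the scheme in parallel during a *frame* of two channel uses, one use for each copy of (3). In the first use send
$$X=\frac\nu\eta\sum_{l=1}^\nu\omega_l\sum_{i=0}^m\theta^ix_i^{(l)},$$
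and in the second use send the primed analogue. The amplitudes are $O(\nu^2|E|^\nu)$, which is $o(\sqrt P)$ by (8). So the power constraint holds for large $P$.

The normalised noiseless output is
$$\frac\nu\eta\sum_{l=1}^{\nu}\omega_l\sum_{i=0}^{m+1}\theta^iy_i^{(l)} .$$
Consider two different possible arrays $(y_i^{(l)})_{i,l}$ at one antenna. Their outputs differ by $\frac\nu\eta\langle\omega,\zeta\rangle$ for some $\zeta\in E^\nu$, and $\zeta\ne0$ by (G). By (9) the outputs are at least $\nu$ apart.

Call a frame *bad* if some entry of some $\mathsf H_{kk}^{-1}Z_k$ has absolute value at least $\nu/2$. In every other frame, each receiver recovers all its layers from its own output, and the scheme runs without error.

**Conferencing.** Each exchanged scalar is sent as an element of $B$. If a detection error produces a value outside $B$, send $0$. With $2t$ exchanges per instance, the load of a directed link per channel use is at most
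$$tL\nu\log|B|\le\frac{tL}{m+2}\cdot\tfrac12\log P .$$
This gives the prelogs in (7).

**Reliability.** Frames are bad independently, with probability below $\epsilon/2$ when $P$ is large. In each frame, each stream of each user carries one letter from an alphabet of size $|A|^{L\nu}$.

Encode each such stream separately with a code of relative Hamming distance $\epsilon$. The Gilbert–Varshamov bound gives at least $(1-\epsilon)L\nu\log|A|-1$ bits per frame. By the law of large numbers, the error probability tends to zero with the blocklength. All frames are processed in parallel, so the numbers of rounds are unchanged and fast streams remain fast.

Each stream thus has multiplexing gain at least
$$\frac{(1-\epsilon)L}{2(m+2)(1+2\epsilon)} .$$
There are $2(m+1)$ streams, of which $2(g+1)$ are fast. Let $\epsilon\to0$. ∎

## 6. Completing the proofs

Call a real triple $(a,b,g)$ *good* if (7) is achievable under the round constraint being considered. We use two facts.

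First, fast data may be relabelled as slow, and any data may be discarded. So every integer triple with $0\le g\le\min(a,b)$ is good, provided $(a,b)$ meets the round constraint.

Second, on a polytope where $\max(a,g)$ and $\max(b,g)$ are affine, a convex combination $(a,b,g)=\sum_i\lambda_i(a_i,b_i,g_i)$ of good triples is good. To see this, give the $i$th code the time fraction $\lambda_i(a_i+b_i+2)/(a+b+2)$.

Now let $(F,S)$ satisfy (1) or (2). Both systems force $\delta>0$. If $\Sigma\le L/2$, the triple $(0,0,0)$ suffices. Otherwise put
$$s=\frac L\delta-2,\qquad g=\max\Big(\frac F\delta-1,\,0\Big),\qquad\tau=\frac{\mu_T}\delta,\qquad\rho=\frac{\mu_R}\delta .$$
Both systems imply
$$2g\le s,\qquad g\le\min(\tau,\rho). \tag{10}$$
By (7), it is enough to find a good triple $(a,b,g)$ with $a+b=s$, $a\le\tau$ and $b\le\rho$.

### Proof of Theorem 2(i)

Proposition 7 is symmetric in the two sides, so assume $D_T\le D_R$. Inequality (2c) reads
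$$s\le\min(\tau,D_T)+\min(\rho,D_R).$$

*Case $g\le D_T$.* By (10) we can choose $a\in[g,\min(\tau,D_T)]$ and $b\in[g,\min(\rho,D_R)]$ with $a+b=s$. The triple lies in the polytope
$$\{0\le g\le a\le D_T,\ g\le b\le D_R\}.$$
Its vertices are $(0,0,0)$, $(D_T,0,0)$, $(0,D_R,0)$, $(D_T,D_R,0)$, $(D_T,D_T,D_T)$ and $(D_T,D_R,D_T)$. All are good, and on this polytope the two maxima equal $a$ and $b$.

*Case $g>D_T$.* Here $\tau\ge g>D_T$. Also $D_T\ge1$, since $D_T=0$ would force $\tau=0$. Take $a=D_T$ and $b=s-D_T\le\min(\rho,D_R)$. By (10), $D_T\le g\le(D_T+b)/2$. So the triple lies in the triangle with vertices
$$(D_T,D_T,D_T),\qquad(D_T,D_R,D_T),\qquad\big(D_T,D_R,\tfrac{D_T+D_R}2\big). \tag{11}$$
These are good by Proposition 7, and on this triangle the two maxima equal $g$ and $b$. ∎

### Proof of Theorem 1

*Converse.* For every split with $D_T+D_R\le D$, system (2) implies (1a)–(1d). One of $D_T,D_R$ is at most $d$, say $D_T$. Then (2c) gives $L\le(d+2)\delta+\mu_R$, and adding $F\le\delta+\mu_T$ gives (1e). System (1) defines a convex set of tuples $(F,S,\mu_T,\mu_R)$, so it is preserved by time-sharing.

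*Achievability.* Inequalities (1b) and (1c) say that $s\le D$ and $s\le\tau+\rho$.

If $g\le d$, choose $a\in[g,\tau]$ and $b\in[g,\rho]$ with $a+b=s$. The triple lies in
$$\{0\le g\le d,\ a\ge g,\ b\ge g,\ a+b\le D\}.$$
The vertices of this polytope are $(j,j,j)$, $(D-j,j,j)$ and $(j,D-j,j)$ for $j\in\{0,d\}$. All are good.

If $g>d$, then (10) forces $D=2d+1$, and $d\ge1$. Inequality (1e) reads $s+g-d\le\tau+\rho$. The triple $(d,s-d,g)$ lies in triangle (11) for the split $(d,d+1)$. It achieves the target pair with prelogs $\delta(g,s-d)$. By symmetry, the split $(d+1,d)$ achieves it with prelogs $\delta(s-d,g)$.

Time-sharing these two gives all prelogs $\delta(\tau',\rho')$ with $\tau',\rho'\ge g$ and $\tau'+\rho'=s+g-d$. By (10) and (1e), one such pair has $\tau'\le\tau$ and $\rho'\le\rho$. ∎

### Proof of Corollary 3

Parts (ii) and (iii) of Theorem 2 give $\mathcal S^\star\subseteq\mathcal T_D$ on both networks. Equality holds exactly when the corner $(F,S)=(L/2,\mu^*)$ is achievable.

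At this corner, (1a)–(1d) reduce to $\min(\mu_T,\mu_R)\ge\mu^*$. For odd $D$, (1e) adds the condition $\mu_T+\mu_R\ge L(2D+1)/(2D+4)$. Both conditions hold when both prelogs are at least $L/2$. Now apply Theorem 1. ∎

## 7. The optimal threshold without alignment

**Proposition 8.** Consider Wyner's network with $D=2a\ge2$. In place of (G), assume that every principal submatrix of $\mathsf H$ on at most $D+1$ consecutive nodes is invertible. Then linear processing and scalar quantisation achieve $(L/2,\mu^*)$ with the split $(a,a)$ and $\mu_T=\mu_R=\mu^*$.

*Proof.* Silence every $(D+2)$th transmitter. Consider one resulting subnet $1,\dots,2a+1$, with centre $o=a+1$. Ignoring noise for now, write its normalised outputs as
$$y_k=\mathsf A_kx_{k-1}+x_k+\mathsf B_kx_{k+1},\qquad x_0=x_{2a+2}=0 .$$
In this section subscripts denote nodes. We describe the left half; the right half is its mirror image.

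**Receiver conference.** Put $r_1=y_1$ and $\Delta_1=\mathsf I$. For $1<k<o$ put
$$r_k=y_k-\mathsf A_k\Delta_{k-1}^{-1}r_{k-1},\qquad\Delta_k=\mathsf I-\mathsf A_k\Delta_{k-1}^{-1}\mathsf B_{k-1}.$$
The $\Delta_k$ are Schur complements, invertible by hypothesis. By induction, $r_k=\Delta_kx_k+\mathsf B_kx_{k+1}$. Receiver $k<o$ sends $r_k$ to receiver $k+1$ in round $k$.

**Transmitter conference.** The centre chooses the inputs of the even nodes among $o-1,o,o+1$ as its own slow symbols, and passes them outward. Each even node passes its input to its outer neighbour.

An odd node $k$ with $1<k<o$ receives $x_{k+1}$ and has a slow symbol $s_k$. It solves
$$s_k=(\Delta_{k-1}-\mathsf B_{k-1}\mathsf A_k)x_{k-1}-\mathsf B_{k-1}\mathsf B_kx_{k+1}$$
for $x_{k-1}$ and passes the result to node $k-1$. This is possible because the matrix multiplying $x_{k-1}$ has determinant $\det\Delta_{k-1}\det\Delta_k\neq0$.

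The conference takes $a$ rounds and involves only slow symbols. Afterwards each odd node knows both neighbouring inputs. It sends $x_k=u_k-\mathsf A_kx_{k-1}-\mathsf B_kx_{k+1}$, where $u_k$ is its fast symbol.

**Decoding.** Each odd receiver sees $y_k=u_k$. For odd $k$ with $1<k<o$, it then computes $s_k=r_{k-1}-\mathsf B_{k-1}y_k$. The centre knows $(r_{o-1},y_o,r_{o+1})$. This is the image of $(x_{o-1},x_o,x_{o+1})$ under an invertible Schur complement of the subnet matrix, so the centre recovers its slow symbols.

**Noise and quantisation.** Draw the symbol entries from a grid of spacing $P^\epsilon$ in $[-P^{1/2-\epsilon},P^{1/2-\epsilon}]$. Round each conferenced entry to an integer and clip it to $[-\sqrt P/3,\sqrt P/3]$. For large $P$, the power constraint holds and each conferenced vector costs at most $\frac L2\log P$ bits.

With probability tending to one, all noise entries have absolute value at most $\log P$. Then nothing is clipped, each estimate is within $O(\log P)$ of its symbol, and all symbols are recovered. Add the outer code of Section 5 and let $\epsilon\to0$.

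Each period of $2a+2$ nodes carries $a+1$ fast and $a$ slow vector symbols. In each conference it uses $a$ links in each direction. Time-sharing the $2a+2$ shifts gives $F=L/2$ and $S=\mu_T=\mu_R=La/(2a+2)=\mu^*$. ∎

For even $D$ and $\mu_T=\mu_R=\mu$, region (1) reduces to $F\le L/2$ and $\Sigma\le L/2+\min(\mu,\mu^*)$. All of it is achieved by time-sharing Proposition 8 with the scheme that activates every other transmitter.

## 8. What remains open

We have not determined the full region for the null set of channels that violate (G). For the hexagonal network at small prelogs, our inner and outer bounds differ by a factor of two in the prelogs. The sectorized model of [1] is not treated here.
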